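\documentclass{elsart}
\usepackage{amsmath,amssymb}

\newcommand{\wb}{\omega_{\mathrm{b}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\oo}{\tilde o}

\begin{document}

\begin{frontmatter}

\title{Trapping threshold and rebounds of colliding discrete breathers in a Klein-Gordon chain}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We analyze symmetric head-on collisions of moving breathers whose frequency $\wb$ lies just below the phonon band of a Klein-Gordon chain with coupling $\varepsilon$. Simulations have shown trapping below a critical wave number $\alpha_c$ and reflection above it. We prove that this threshold exists in the limit $\wb\to1$, and that $\alpha_c=K|\kappa|\varepsilon^{-1/2}(1-\wb)^{3/2}$ to leading order. Here $K>0$ is a universal constant, given by an explicit integral, and $\kappa$ is an explicit function of the potential and the coupling. Each collision lowers the squared wave number by $\alpha_c^2$. This law gives the velocity of reflected breathers, and the duration and size of any fixed number of rebounds of trapped ones. For the Morse potential $\kappa=5/2-1/(6\varepsilon)$, so trapping on this scale disappears at $\varepsilon=1/15$.
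\end{abstract}

\end{frontmatter}

\section{Introduction}

Discrete breathers are localized periodic vibrations of nonlinear lattices. In Klein-Gordon chains with a soft on-site potential they bifurcate from the bottom of the phonon band \cite{JSC,BPP}, with an envelope close to a soliton of the nonlinear Schr\"odinger (NLS) equation. A phase gradient turns them into moving breathers (MBs).

Alvarez, Romero, Cuevas and Archilla \cite{ARCA} simulated collisions of MBs in the Morse chain. Near the band they found two outcomes for symmetric collisions, separated by a critical wave number: trapping, with rebounds of decreasing size, and reflection. They did not predict the threshold. Related numerical results exist for the discrete NLS equation \cite{PKMF} and for oscillons \cite{CMM}.

The explanation of capture by radiative losses is classical \cite{KM89}. The closest quantitative work is that of Khaykovich and Malomed \cite{KhM}, who estimated the critical velocity in the cubic-quintic NLS equation by extrapolating a formula for fast collisions. Rigorous work on chains covers the interaction of pulses with different carrier waves \cite{SUW} and the long-time stability of single breathers at weak coupling \cite{PPP}. For the quartic KdV equation, inelasticity was proved by Martel and Merle \cite{MM}, whose combination of approximate solutions, modulation and energy estimates we follow. We know of no earlier proof of a trapping threshold for breathers.

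Our purpose is to prove that the threshold exists, to compute it, and to follow the breathers through their later collisions. Sec.~\ref{sec:model} specifies the chain and the initial conditions. Sec.~\ref{sec:results} states the theorem and Sec.~\ref{sec:proof} proves it. Sec.~\ref{sec:comparison} relates it to earlier estimates and simulations, and Sec.~\ref{sec:conclusions} lists what remains open.

\section{Model and initial conditions}\label{sec:model}

The infinite chain has the Hamiltonian
\begin{equation}
H=\sum_n\Big[\tfrac12\dot u_n^2+V(u_n)+\tfrac12\varepsilon(u_{n+1}-u_n)^2\Big],
\end{equation}
where $V$ is analytic, $V(0)=0$ and $V'(u)=u+c_2u^2+c_3u^3+c_4u^4+c_5u^5+\cdots$. We define
\begin{align}
g&=\tfrac53c_2^2-\tfrac32c_3,\notag\\
g_6&=-\tfrac{28}{9}c_2^4+\tfrac{26}{3}c_2^2c_3-\tfrac{28}{3}c_2c_4+\tfrac{10}{3}c_5+\tfrac18\big(\tfrac23c_2^2+c_3\big)^2,\notag\\
\kappa&=\frac{g_6}{g^2}+\frac{8c_2^2}{3g}-\frac12-\frac1{6\varepsilon},\label{kappa}
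\end{align}
and assume that the potential is soft, $g>0$. The Morse potential $\frac12(e^{-u}-1)^2$ has $(c_2,\dots,c_5)=(-\frac32,\frac76,-\frac58,\frac{31}{120})$. Hence $g=2$, $g_6=0$ and
\begin{equation}\label{morse}
\kappa=\frac52-\frac1{6\varepsilon}.
\end{equation}

The small parameter and the slow variables are
\[
\delta=2(1-\wb),\qquad h=\sqrt{\delta/\varepsilon},\qquad x_n=h(n-n_c),\qquad \tau=\delta t/2,
\]
with $n_c=0$ for on-site (OS) collisions and $n_c=\frac12$ for inter-site (IS) collisions.

Let $u^{SB}_n\approx2\sqrt{\delta/g}\,\sech(hn)$ be the displacements of the site-centered stationary breather of frequency $\wb$ when all velocities vanish (see Lemma~\ref{lem:data}). As in \cite{ARCA}, an MB with wave number $\alpha$ is launched to the left from the site $n_0$ by
\begin{equation}\label{ic}
u_n=u^{SB}_{n-n_0}\cos\alpha(n-n_0),\qquad \dot u_n=-u^{SB}_{n-n_0}\sin\alpha(n-n_0).
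\end{equation}
The initial condition is the sum of (\ref{ic}) and its mirror image about $n_c$. The scaled half-distance $z_0=h(n_0-n_c)$ is taken in the range $2\log(1/\delta)\le z_0\le\delta^{-1/10}$.

\section{Collision outcomes}\label{sec:results}

Slow collisions turn out to follow the double-pole NLS solution \cite{ZS},
\[
q_*=\frac{2G}{F},\qquad G=(1+2\ii\tau)\cosh x-x\sinh x,\qquad F=\cosh^2x+x^2+4\tau^2 .
\]
The constant in the threshold is built from it. Put
\begin{gather}
A=k^2+\frac{\ii kF_x+x^2+4\tau^2-4\ii\tau-\cosh^2x}{F},\qquad
B=\frac{2(\ii k\bar G-\bar G_x)}{F},\label{AB}\\
J(k)=\int_{\mathbb R}dx\int_{\mathbb R}d\tau\;e^{\ii kx-\ii(1+k^2)\tau}AB\,\partial_x|q_*|^4,\qquad
K^2=\frac9\pi\int_{\mathbb R}\frac{|J(k)|^2\,dk}{(1+k^2)^3},\label{JK}
\end{gather}
and
\begin{equation}\label{alphac}
\alpha_c=\frac{K|\kappa|}{\sqrt\varepsilon}\,(1-\wb)^{3/2}.
\end{equation}

While the MBs are apart, their centers $n_c\pm z/h$ are defined by the decomposition in Sec.~\ref{sec:flight}. A \emph{collision} at time $t_j=2\tau_j/\delta$ is a passage in which $z$ falls below a large constant and the envelope follows $q_*(x,\tau-\tau_j)$, up to a phase.

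\begin{thm}\label{main}
The constant $K$ is finite and positive. Fix $0<\varepsilon<3/4$ with $\varepsilon\ne5/16$, and $\alpha_0>0$. Let $\alpha=\alpha_0(1-\wb)^{3/2}$ and $\wb\to1$. For both OS and IS collisions the following holds.
\begin{enumerate}
\item \emph{Reflection.} If $\alpha>\alpha_c$, the MBs collide exactly once for $0\le t\le\delta^{-17/8}$. At the end of this interval they move apart, each with speed
\[
(1+o(1))\,\varepsilon\sqrt{\alpha^2-\alpha_c^2}.
\]
\item \emph{Trapping.} If $\alpha<\alpha_c$ and $j\ge1$ is fixed, they collide at least $j+1$ times, and
\[
t_{j+1}-t_j=\frac{\pi+o(1)}{\sqrt{\varepsilon\delta\,(j\alpha_c^2-\alpha^2)}}.
\]
Their largest distance between these two collisions is
\[
\frac2h\Big[\log\frac{2h}{\sqrt{j\alpha_c^2-\alpha^2}}+o(1)\Big].
\]
\end{enumerate}
Throughout these times, $u_n+\ii\dot u_n=2\sqrt{\delta/g}\,[q(x_n)+O(\delta^{1/2})]$ uniformly in $n$, where $q$ is a two-soliton profile (\ref{two}) times a phase factor. In particular, the breathers do not annihilate.
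\end{thm}

The bound $\varepsilon<3/4$ keeps $2\wb$ above the phonon band. At $\varepsilon=5/16$, the frequency $3\wb$ tends to twice the upper band edge. All the couplings scanned in \cite{ARCA} are allowed. If $\kappa=0$, the first case holds for every $\alpha_0>0$.

\section{Phonon radiation and trapping}\label{sec:proof}

We first reduce the chain to a perturbed NLS equation. We then compute the wave emitted in one collision, and show that it exchanges no appreciable energy with the breathers afterwards.

Sequences on the grid $x_n$ are identified with their interpolants with spectrum in $|k|\le\pi/h$. The $H^1$ norm is $\|\cdot\|$, and $\ip{f_1}{f_2}=\operatorname{Re}\int f_1\bar f_2$. Primes on functionals denote gradients. A family of functions is \emph{smooth} if it is bounded in every Sobolev space. It then differs from its interpolant by less than any power of $\delta$, and we omit such errors. Other functions are projected on the band when necessary.

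\subsection{The envelope equation}

The phonon frequencies $\omega(p)=[1+4\varepsilon\sin^2(p/2)]^{1/2}$ lie in $[1,2)$. In the variable $a=(\omega^{1/2}u+\ii\omega^{-1/2}\dot u)/\sqrt2$, the Taylor terms of $H$ are translation-invariant polynomials with smooth periodic Fourier symbols, that is, with rapidly decreasing kernels. This class is closed under Poisson brackets. Its vector fields are bounded on $H^1$ uniformly in $h$, because the discrete $H^1$ is an algebra on which shifts are isometries.

A Lie transform removes a term with $r$ factors $a$ and $s\ne r$ factors $\bar a$ wherever its divisor $\sum\pm\omega(p_i)$ does not vanish. Since $\omega<2$, this removes all such terms of degree at most six, except for $\{r,s\}=\{3,2\}$. With a smooth cutoff, we remove the latter except where the divisor is below a small constant. In degrees seven and eight we remove the terms with $r\neq s$ on a neighborhood of zero wave numbers. These transformations commute with reflection and conjugation.

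In the new variables put $a_n=\sqrt{2\delta/g}\,e^{-\ii\wb t}\psi(x_n,\tau)$. In terms of $\psi$, the change of variables is $O(\delta^{1/2})$-close to the identity in $C^2$ on bounded sets. The terms with $r=s\le4$ define a phase-invariant functional $S$, and
\begin{equation}\label{env}
\ii\psi_\tau=S'(\psi)+R,\qquad S=\tfrac12\ip{\cA\psi}{\psi}+N(\psi),\qquad \cA=\tfrac2\delta\big(\omega(hk)-\wb\big).
\end{equation}
A term of degree $d$ in $H$ enters with the factor $\delta^{(d-4)/2}$. The quartic symbol at zero wave numbers is $-g/4$ (see the proof of Lemma~\ref{lem:kodama}). The limit of $S$ is therefore
\[
S_0=\tfrac12\int\big(|\psi_x|^2+|\psi|^2-|\psi|^4\big).
\]
We use three properties.

(a) The symbol $\cA$ is comparable to $1+k^2$ and equals $1+k^2+O(\delta k^4)$. On bounded sets of $H^1$, the map $N'$ is bounded in $C^3$ with values in $H^1$. Also $N'+2|\psi|^2\psi=O(\delta^{1/2})$ in $C^2$ with values in $L^2$, because a shift by $m$ sites changes $\psi$ by at most $h|m|\|\psi\|$ in $L^2$.

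(b) On smooth families, Taylor expansion of the symbols gives $S=S_0+\delta S_1+\delta^2S_2+O(\delta^3)$, and likewise for $S'$ and $S''$. The $S_j$ are integrals of differential polynomials, invariant under phase rotation, reflection and conjugation.

(c) The remainder $R$ has Lipschitz constant $O(\delta^{1/2})$. If $\psi=\Psi+w$, with $\Psi$ smooth and $\|w\|=O(\delta)$, then in $H^1$
\begin{equation}\label{R5}
R=R_5+O(\delta^{5/2}),\qquad R_5=\delta^{1/2}\sum_l\pi_l\,m_l(hk)\bar w .
\end{equation}
The sum is finite, the $\pi_l$ are bounded multiples of cubic monomials in $\Psi,\Psi_x$, and the multipliers $m_l(p)$ are smooth with compact support in $0<|p|<\pi$.

To check (c), note that degrees nine and higher give $O(\delta^{5/2})$. The other remaining terms are negligible at $w=0$, since their symbols vanish near the origin. Degrees seven and eight thus give $O(\delta^{3/2}\|w\|)$. In degree five only the part linear in $w$ can exceed $\delta^{5/2}$. There three wave numbers are small, so the divisor is small only if the other two are near $\pm p_*$, where $2\omega(p_*)=3$. Expanding the symbol to first order in the small wave numbers gives $R_5$. For $\varepsilon<5/16$ there is no such $p_*$, and $R_5=0$.

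\subsection{Two-breather profiles}

Let $Q=\sech x$ and $L=S_0''(Q)$. The operator $L$ acts as $L_+=1-\partial_x^2-6Q^2$ on real parts and as $L_-=1-\partial_x^2-2Q^2$ on imaginary parts.

The equation $\ii q_\tau=S_0'(q)$ has the even two-soliton solutions \cite{ZS}
\begin{equation}\label{two}
q_D=2e^{-\ii D\tau}\,
\frac{\varrho\,(\mathsf c\cosh x-\mathsf s\sinh x)+\ii\sigma(\mathsf c\cosh x+D\mathsf s\sinh x)}
{\cosh^2x+\mathsf s^2+(1+D)\sigma^2},
\end{equation}
where $D$ is small and real, and
\[
\mathsf c=\cos\sqrt Dx,\quad \mathsf s=\frac{\sin\sqrt Dx}{\sqrt D},\quad
\varrho=\cosh2\sqrt D\tau,\quad \sigma=\frac{\sinh2\sqrt D\tau}{\sqrt D}.
\]
They satisfy $\|q_D\|_2^2=4$ and $S_0(q_D)=\frac43+2D$. The solitons are free for $D>0$ and bound for $D<0$, and $q_0=q_*$.

For large $|\sigma|$ put $e^z=2\sqrt{1+D}\,|\sigma|$ and $v=\varrho/\sigma$, so that
\begin{equation}\label{D}
D=v^2-4(1+D)e^{-2z}.
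\end{equation}
Expanding (\ref{two}) gives $q_D=e^{\ii\gamma}q_{z,v}$, with $\gamma=vz-\arctan v-D\tau\pm\pi/2$ and
\[
q_{z,v}=\sum_\pm e^{\ii v(\pm x-z)}Q(\pm x-z)+O\big(z^Ce^{-2z}e^{-||x|-z|/2}\big).
\]
The same bound holds for derivatives in $x,z,v$. Along the flow, $z_\tau=2v$, $v_\tau=\beta:=2D-2v^2$ and $\gamma_\tau=\Gamma(z,v)=O(v^2+ze^{-2z})$.

We measure errors by $\lambda=e^{-z}+\delta$ and work where $|v|\lesssim\lambda$. The corrected profile is
\[
\Psi_{z,v}=q_{z,v}+\sum_\pm\big(\delta Q_1+\delta^2Q_2+\ii\delta vQ_3\big)(\pm x-z).
\]
The real functions $Q_j$ are chosen to cancel, near each soliton, the terms of order $\delta$, $\delta^2$ and $\delta v$ in the residual
\[
\cE=S'(\Psi)+\Gamma\Psi-\ii(2v\partial_z+\beta\partial_v)\Psi .
\]
By the symmetries in (b), the first two terms are real and even, and the third is imaginary and odd. Since $L_+$ is invertible on even functions and $L_-$ on odd ones, the $Q_j$ exist and are $O((1+|x|)^Ce^{-|x|})$. What is left is $O(\delta v^2+\delta^2|v|+\delta^3+\delta z^Ce^{-2z})$. Conjugation shows that $S(\Psi)$ is even in $v$. Hence
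\begin{equation}\label{prof}
\begin{gathered}
\|\cE\|\lesssim\delta\lambda^{3/2},\qquad S(\Psi)=\mathrm{const}+2D+O(\delta\lambda^{3/2}),\\
\|\Psi\|_2^2=\mathrm{const}+O(\delta\lambda),
\end{gathered}
\end{equation}
with constants independent of $z$ and $v$.

The existence of small breathers is known \cite{JSC,BPP}, but we need their expansion in the present variables.

\begin{lem}\label{lem:data}
For small $\delta$ the breather $u^{SB}$ exists, and the initial condition of Sec.~\ref{sec:model} is $\psi(0)=\Psi_{z_0,-\alpha/h}+O(\delta^{3/2})$ in $H^1$.
\end{lem}

\begin{pf}
Start (\ref{env}) from $Q+\delta Q_1+w$, with $w$ real and even about a site. By reversibility the motion is periodic if $\operatorname{Im}\psi=0$ at the half period $\tau_0=\pi\delta/(2\wb)$. Write this condition with Duhamel's formula and divide by $\sin\tau_0\cA$. The symbol $\tau_0\cA=\pi(\omega-\wb)/\wb$ is positive and stays away from $\pi$. So for $0\le s\le\tau_0$,
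\[
\frac{\tau_0e^{-\ii s\cA}}{\sin\tau_0\cA}-(1-\partial_x^2)^{-1}=O(h):L^2\to H^1,\qquad
e^{-\ii s\cA}-1=O(h):H^1\to L^2.
\]
The condition becomes $(1-\partial_x^2)^{-1}L_+w=O(\delta^2)$, up to a term that vanishes at $w=0$ and has Lipschitz constant $O(\delta^{1/2})$ for $\|w\|\le\delta$. Contraction gives $w=O(\delta^2)$. All symbols are smooth and periodic, so the argument also works in the discrete $H^1$ norm with weight $1+x^2$.

Since $\alpha/h=O(\delta)$, the factors in (\ref{ic}) then add $-\ii(\alpha/h)xQ+O(\delta^{3/2})$ to the envelope. Up to $O(\delta^{3/2})$ the profiles are smooth and exponentially decaying, and the change of variables acts on them locally. Their overlap is $O(\delta^3)$, so they add. \qed
\end{pf}

\subsection{The non-integrable part of the perturbation}

First-order perturbations of NLS of this type have a single obstacle to integrability in the sense of Kodama and Mikhailov \cite{KoM}. We identify it with $\kappa$, using generators of the boosted and bilocal types \cite{SM}.

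Let $I_j=\int i_j\,dx$ be the conserved NLS integral whose quadratic part has symbol $k^j$. On the soliton $\eta\sech(\eta x)e^{\ii kx}$ it is proportional to $\operatorname{Im}(k+\ii\eta)^{j+1}$ \cite{ZS}. Put
\[
G_1=\int x\,i_3\,dx,\qquad
G_2=\iint\operatorname{sgn}(x-x')\operatorname{Im}(\bar\psi\psi_x)(x)\,|\psi(x')|^2\,dx\,dx' ,
\]
and let $\dot G_1,\dot G_2$ be their derivatives along the NLS flow.

\begin{lem}\label{lem:kodama}
$S_1-\frac\kappa2\int|\psi|^6$ is a linear combination of $I_4$, $\dot G_1$ and $\dot G_2$.
\end{lem}

\begin{pf}
By scaling and symmetry, all these functionals lie in the space spanned by the integrals of $|\psi_{xx}|^2$, $|\psi\psi_x|^2$, $(\partial_x|\psi|^2)^2$ and $|\psi|^6$. On the soliton, an element $P$ of this space has the value $P_0k^4\eta+P_1k^2\eta^3+P_2\eta^5$. Define $\ell(P)=P_0+P_1+5P_2$.

For $I_4$, the vector $(P_0,P_1,P_2)$ is proportional to $(5,-10,1)$. On a soliton $\dot G_1=2kI_3$, which gives $(1,-1,0)$. The functional $\dot G_2=2\int[(\partial_x|\psi|^2)^2-|\psi|^6]$ is nonzero and vanishes on solitons. These three functionals therefore span $\ker\ell$. As $\ell(\int|\psi|^6)=16/3$, it remains to show that $\ell(2S_1)=16\kappa/3$.

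The quadratic part of $2S_1$ is $-d_4\int|\psi_{xx}|^2$, with $d_4=\frac14+\frac1{12\varepsilon}$. The quartic symbol at four equal wave numbers $p$ is fixed by the nonlinear frequency shift of a plane wave. Eliminating the harmonics $0$ and $2$ gives the value
\[
-\frac{1}{4\omega(p)^2}\Big[2c_2^2-\frac{c_2^2}{3+16\varepsilon\sin^4(p/2)}-\frac32c_3\Big]
=-\frac g4\big(1-\varepsilon p^2+O(p^4)\big).
\]
Since $\varepsilon p^2=\delta k^2$, the functional $2S_1$ has $P_0=-2d_4$ and $P_1=-4d_4+\frac43$.

To find $P_2$, we compute $\mathcal F=H-\frac{\wb}{2\pi}\oint\sum\dot u_n\,du_n$ on the asymptotic series of the stationary breather. This quantity is invariant under canonical transformations. In the new variables,
\[
\mathcal F=\frac{2\delta^2}{gh}S(Q+\delta Q_1+\cdots)=\frac{\sqrt\varepsilon\,\delta^{3/2}}{g}\Big(\frac43+\delta P_2+\cdots\Big).
\]
In the old ones, $\mathcal F$ is the time average of the potential energy minus the kinetic energy. Write $u=b_0+2\sum b_j\cos j\wb t$, $y=n/\sqrt\varepsilon$ and $\nu^2=1-\wb^2=\delta-\delta^2/4$. To leading order, stationarity gives
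\[
b_0=-2c_2b_1^2,\qquad b_2=\tfrac13c_2b_1^2,\qquad b_3=\tfrac18\big(\tfrac23c_2^2+c_3\big)b_1^3 .
\]
Through order $\nu^6$, the density of $\mathcal F/\sqrt\varepsilon$ is then
\[
b_{1y}^2+\nu^2b_1^2-gb_1^4+g_6b_1^6+\tfrac{19}9c_2^2(\partial_yb_1^2)^2+\tfrac49c_2^2\nu^2b_1^4-\frac{b_{1yy}^2}{12\varepsilon}.
\]
By stationarity again, we may evaluate it at $b_1=\nu g^{-1/2}\sech\nu y$. This gives
\[
P_2=-\frac12+\frac{16}{15}\Big(\frac{g_6}{g^2}+\frac{8c_2^2}{3g}\Big)-\frac7{90\varepsilon},
\]
and so $P_0+P_1+5P_2=16\kappa/3$. \qed
\end{pf}

\subsection{Radiation emitted in one collision}

A correction $\delta y$ to $q_*$ obeys, to first order,
\begin{equation}\label{lin}
\ii y_\tau=S_0''(q_*)y+S_1'(q_*).
\end{equation}
For large $|\tau|$ we have $q_*=e^{\ii\gamma}q_{z,v}$, with $e^z=4|\tau|$ and $v=1/(2\tau)$. Let $y_0=e^{\ii\gamma}\sum_\pm(Q_1+\ii vQ_3)(\pm x-z)$, extended smoothly to all $\tau$. By construction it solves (\ref{lin}) up to $O(|\tau|^{-3/2})$ in $H^1$.

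A \emph{tangent vector} is a real combination of $\ii q_*$, $\partial_\tau q_*$ and $\partial_Dq_D|_{D=0}$. We also use the test functions
\[
e_1=xQ,\qquad e_2=\ii Q',\qquad e_3=\ii(xQ)',\qquad e_4=Q.
\]

\begin{lem}\label{lem:rad}
We have $0<K<\infty$. There is $f\in H^1$, with $\|f\|^2=\kappa^2K^2/2$, that has the following property. Let $y$ be an even $H^1$ solution of (\ref{lin}), and let $y(\pm T)-y_0(\pm T)$ equal $y_\pm$ plus a tangent vector. Then
\[
\|y_+-e^{\ii T(\partial_x^2-1)}f\|\le C\|y_-\|+C\sum_j|\ip{y_+}{e^{\ii\gamma}e_j(\cdot-z)}|+o(1)
\]
as $T\to\infty$, where $C$ and the term $o(1)$ do not depend on $y$.
\end{lem}

\begin{pf}
\emph{The amplitude.} The functions (\ref{AB}) satisfy $A_x=q_*B$ and $B_x+\ii kB=-\bar q_*A$, and tend to $((k\pm\ii)^2,0)$ as $x\to\pm\infty$. Up to exponential factors they form the Jost solution of the Zakharov-Shabat problem. Its squares solve the linearized equation \cite{Kaup}: with $\theta=kx-(1+k^2)\tau$ and any $c\in\mathbb C$, the function $ce^{\ii\theta}A^2-\bar ce^{-\ii\theta}\bar B^2$ solves the homogeneous part of (\ref{lin}). Define
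\[
\cT y(k)=(1+k^2)^{-2}\int e^{-\ii kx}(\bar A^2y+\bar B^2\bar y)\,dx .
\]
Conservation of the symplectic product gives, for any $y(\tau)$,
\begin{equation}\label{Tder}
\partial_\tau\big(e^{\ii(1+k^2)\tau}\cT y\big)=e^{\ii(1+k^2)\tau}\,\cT\big(y_\tau+\ii S_0''(q_*)y\big).
\end{equation}
We measure $\cT y$ by the $H^1$ norm of its inverse Fourier transform. Then $\cT$ is bounded uniformly in $\tau$, because the coefficients of $A$ and $B$ are bounded with all their $x$-derivatives.

Call $y$ \emph{localized} if $|y|\lesssim|\tau|^Ce^{-|x|/2}$ for large $|\tau|$. Free wave packets with spectrum away from $k=0$ decay faster than any power of $\tau$ in a cone $|x|\le c|\tau|$. So for localized $y$, the function $e^{\ii(1+k^2)\tau}\cT y$ tends to zero as a distribution on $k\ne0$ when $|\tau|\to\infty$. In particular, by (\ref{Tder}), $\cT$ annihilates tangent vectors.

Applied to $y-y_0$, the right side of (\ref{Tder}) is integrable in norm. Since $y_0$ is localized, its integral is the distribution
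\[
\hat f_0=\int e^{\ii(1+k^2)\tau}\,\cT\big(-\ii S_1'(q_*)\big)\,d\tau .
\]
If $S_1$ is replaced by $I_4$ or $\dot G_j$, then (\ref{lin}) has the localized solution $-\ii\tau I_4'(q_*)$ or $-\ii G_j'(q_*)$, and this integral vanishes. By Lemma~\ref{lem:kodama} we may therefore replace $S_1'$ by $3\kappa|q_*|^4q_*$. The identity $A^2\bar q_*-B^2q_*=-(\partial_x+\ii k)(AB)$ gives
\[
\hat f_0=-3\ii\kappa\,\bar J(k)\,(1+k^2)^{-2}.
\]
On outgoing free waves, $\cT$ acts asymptotically as the Fourier transform times $\mu(k)=(|k|-\ii)^2/(|k|+\ii)^2$. This is clear for the packets just mentioned and extends to $H^1$ by density. We set $\hat f=\hat f_0/\mu$, which has the stated norm. Then
\[
\|\cT(y_+-e^{\ii T(\partial_x^2-1)}f)\|\le C\|y_-\|+o(1).
\]

\emph{Inversion of $\cT$.} The free wave tends to zero uniformly. It is thus enough to prove, for large $\tau$ and all $y\in H^1$, that
\begin{equation}\label{inv}
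\|y\|\le C\|\cT y\|+C\sum_{j,\pm}|\ip{y}{e^{\ii\gamma}e_j(\pm x-z)}| .
\end{equation}
In $x$-space, $\cT=(1-\partial_x^2)^{-2}\mathcal D$, where $\mathcal D$ is a real-linear differential operator with leading term $\partial_x^4$. Hence $\|y\|\lesssim\|\cT y\|+\|y\|_2$.

Suppose that (\ref{inv}) fails along $\tau_l\to\infty$, with $\|y_l\|=1$. Center the coordinates at $z$ and remove the phase. Then $(A,B)$ tends to $(k+\ii)(k+\ii\tanh x,\ii\sech x)$. So $\mathcal D$ tends to $-(\partial_x+1)^2\mathcal D_Q$, where $\mathcal D_Q$ is the analogous second-order operator for one soliton, and every weak limit of $y_l$ lies in $\ker\mathcal D_Q$. This kernel has real dimension four. It contains $Q'$, $\ii xQ$, $\ii Q$ and $(xQ)'$, by the argument used for tangent vectors. These functions pair nondegenerately with the $e_j$, so the limit is zero. The same holds at $-z$.

Therefore $y_l\to0$ in $L^2$ on slowly growing neighborhoods of $\pm z$. On each of the three remaining intervals, $\cT$ acts up to $o(1)$ as a unitary Fourier multiplier with exponentially decaying kernel. The three images are asymptotically orthogonal. Thus $\|y_l\|_2\to0$, a contradiction.

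\emph{The constant $K$.} Close the $\tau$-integral in (\ref{JK}) in the lower half-plane. The only pole there is at $2\ii\tau=(\cosh^2x+x^2)^{1/2}$. The residue is $\exp[-\frac12(1+k^2)(\cosh^2x+x^2)^{1/2}]$ times a factor that grows at most polynomially in $k$ and exponentially in $x$. Hence $J$ is continuous and $K<\infty$.

For $k\to+\infty$ put $x=\xi/k$ and $1-2\ii\tau=(\phi-\xi^2)/k^2$. Then $k^2F\to2\phi$, $G\to2$ and $k^2\bar G\to\phi-2\xi^2$, where $\bar G$ is continued analytically in $\tau$. It follows that
\begin{align*}
e^{(1+k^2)/2}e^{\ii\theta}&\to e^{\ii\xi-\xi^2/2+\phi/2},\\
k^{-5}\partial_x|q_*|^4&\to-48\xi\phi^{-3}+160\xi^3\phi^{-4}-128\xi^5\phi^{-5},\\
k^{-3}AB&\to\ii-2\ii(1+\xi^2)\phi^{-1}-4\xi(1-\ii\xi)^2\phi^{-2}.
\end{align*}
The residue of the product at $\phi=0$ is $e^{\ii\xi-\xi^2/2}$ times
\[
\ii\big(-4\xi+\tfrac72\xi^3-\tfrac{23}{30}\xi^5+\tfrac2{45}\xi^7\big)+\tfrac12\xi^2-\tfrac23\xi^4+\tfrac8{45}\xi^6-\tfrac1{90}\xi^8 .
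\]
The moments of orders $1,\dots,8$ of $e^{\ii\xi-\xi^2/2}$ are $\sqrt{2\pi/e}$ times $\ii$, $0$, $2\ii$, $-2$, $6\ii$, $-16$, $20\ii$, $-132$. The $\xi$-integral is therefore $\frac23\sqrt{2\pi/e}$. The exponential factor in the residue provides a Gaussian majorant in $\xi$, so
\[
|J(k)|\sim\frac{(2\pi)^{3/2}}{3e}\,k^5e^{-k^2/2}.
\]
In particular $K>0$. \qed
\end{pf}

\subsection{Motion between collisions}\label{sec:flight}

Fix a large $Z$ and put $T=e^Z/4$. We write $\oo(1)$ for a quantity that tends to zero when first $\delta\to0$ and then $Z\to\infty$. A \emph{flight} begins at $\tau=0$ or at the end of a collision, and ends when $z$ decreases to $Z$. A collision occupies the next $2T$ units of slow time. We consider a bounded number of these stages, with $\tau\le\delta^{-9/8}$. During collisions $\psi$ will stay within $O(\delta)$ of a smooth profile.

In a flight, the implicit function theorem gives a unique nearby decomposition
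\[
\psi=e^{\ii\gamma}(\Psi_{z,v}+w),\qquad \ip{\tilde w}{e_j}=0\quad(j=1,2,3),\qquad \tilde w=w(\cdot+z).
\]
The energy of the radiation is $U=S(\Psi+w)-S(\Psi)-\ip{S'(\Psi)}{w}$. We make the bootstrap assumption
\begin{equation}\label{boot}
\|w\|\le M\delta,\qquad |v^2-4e^{-2z}|\le e^{-2z}+M\delta^2,
\end{equation}
with $M$ independent of $Z$. Put $Y_z=z_\tau-2v$, $Y_v=v_\tau-\beta$ and $Y_\gamma=\gamma_\tau-\Gamma$.

\begin{lem}\label{lem:flight}
As long as (\ref{boot}) holds,
\begin{gather}
|\ip{\tilde w}{Q}|+|Y_\gamma|\lesssim\delta\lambda^{1/4},\qquad
|Y_z|+|Y_v|\lesssim\lambda\|w\|_\infty+\delta\lambda^{5/4},\label{Y}\\
2D+U=2\alpha^2/h^2+O(\delta\lambda^{3/2})+o(\delta^2),\label{balance}\\
\|w\|^2\le C_0U+\oo(\delta^2),\label{coer}
\end{gather}
where $C_0$ is independent of $M$. Moreover, $U$ changes by $\oo(\delta^2)$ during a flight.
\end{lem}

\begin{pf}
\emph{Modulation.} The term $R_5$ has wave numbers of order $1/h$, so its product with a smooth function is negligible. By (\ref{R5}), $\partial_\tau\|\psi\|_2^2=O(\delta^{5/2})$, and the total drift is $O(\delta^{11/8})$. With Lemma~\ref{lem:data} and (\ref{prof}), this bounds $\ip{\tilde w}{Q}$.

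Let $\Xi=S'(\Psi+w)-S'(\Psi)$. Then
\begin{equation}\label{weq}
\ii w_\tau=\Xi+\cE+\Gamma w+Y_\gamma(\Psi+w)-\ii(Y_z\partial_z+Y_v\partial_v)\Psi+e^{-\ii\gamma}R .
\end{equation}
Differentiating the three orthogonality conditions gives a linear system for $(Y_z,Y_v,Y_\gamma)$. Its matrix is diagonal and invertible, up to $O(\lambda)$. By (a) and (b), its right side is $\ip{\tilde w}{L\ii e_j}+O(\lambda\|w\|_\infty+\delta\lambda^{3/2})$. Since $L\ii e_1=-2e_2$, $L\ii e_2=0$ and $L\ii e_3=2Q$, we obtain (\ref{Y}).

Where $e^{-z}$ exceeds a large multiple of $\delta$, (\ref{boot}) shows that $z$ is monotone, with $|z_\tau|$ comparable to $e^{-z}$. A flight crosses this region at most twice. Hence, over a flight,
\begin{equation}\label{int}
\int\lambda\,d\tau\lesssim\delta^{-1/8},\qquad \int\lambda^{5/4}d\tau\lesssim e^{-Z/4}+\delta^{1/8}=\oo(1).
\end{equation}

\emph{Coercivity.} The form $\ip{Ly}{y}$ controls $\|y\|^2$ on the orthogonal complement of $e_1,\dots,e_4$ \cite{W85}. A partition of unity on the scale $z$ extends this to two solitons. To replace $1+k^2$ by $\cA$, split $w$ at $|k|=\delta^{-1/4}$. Below that value the ratio of the symbols tends to one. Above it the potential terms are $o(\|w\|^2)$ and $\cA\gtrsim1+k^2$. This proves (\ref{coer}).

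\emph{Resonant phonons.} We claim that over a flight
\begin{equation}\label{res}
\int|\ip{\Xi}{\ii e^{-\ii\gamma}R_5}|\,d\tau=o(\delta^2).
\end{equation}
The reason is that these phonons leave the breathers quickly. Let $W^2=Q(x-z)+Q(x+z)$ and $\chi=\int_0^xW^2$. For smooth $m$ with compact support in $(0,\pi)$, put $y_m=h^{-1}m(hk)\psi$, so that $\|y_m\|_2\lesssim\delta$. Expanding the quartic symbol as in (c) gives
\[
\ii\partial_\tau y_m=\cA y_m+WF_1+F_2,\qquad \|F_1\|_2\lesssim\delta,\quad\|F_2\|_2\lesssim h\delta .
\]
Modify $\cA$ outside the support of $m(hk)$ so that $\partial_k\cA\ge c/h$ and $\partial_k^3\cA=O(h)$ everywhere. Taylor's formula for the Fourier kernels gives $\ii[\cA,\chi]=W(\partial_k\cA)W+O(h)$ on $L^2$. Therefore
\[
\partial_\tau\ip{\chi y_m}{y_m}\ge\frac c{2h}\|Wy_m\|_2^2-Ch\delta^2,
\]
and $\int\|Wy_m\|_2^2\,d\tau\lesssim h\delta^2+h^2\delta^{2-9/8}\lesssim\delta^{15/8}$. Negative wave numbers are treated with $-\chi$.

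Now $\Xi=\cA w+O(\delta)$ in $H^1$, and $R_5=O(\delta^{5/2})$ in $H^{-1}$. Also $h^2\cA$ is a smooth function of $hk$, and $|\pi_l|\lesssim W^2$. So the integrand in (\ref{res}) is at most $C\delta^{7/2}+C\delta^{1/2}\sum\|Wy_m\|_2^2$, with finitely many $m$. Its integral is $O(\delta^{19/8})$.

\emph{Energy balance.} We have $\partial_\tau S(\psi)=\ip{S'(\psi)}{-\ii R}$. This is $O(\delta^{5/2})$ in a collision. In a flight it is bounded by $C\lambda\delta^{5/2}$ plus the integrand of (\ref{res}). Thus $S(\psi)$ is conserved up to $o(\delta^2)$. Next, $S'(\Psi)=2\ii v\partial_z\Psi+O(\lambda^{3/2})$, so orthogonality to $e_2$ gives $\ip{S'(\Psi)}{w}=O(\delta\lambda^{3/2})$. Now (\ref{balance}) follows from (\ref{prof}) and Lemma~\ref{lem:data}.

\emph{Radiation pressure.} We start from
\begin{equation}\label{Uder}
U_\tau=\ip{\Xi}{w_\tau}+\ip{\Xi-S''(\Psi)w}{\Psi_\tau},
\end{equation}
and insert (\ref{weq}). The term $\ip{\Xi}{\ii\Xi}$ vanishes. Phase invariance gives $\ip{\Xi}{\ii(\Psi+w)}=-\ip{S'(\Psi)}{\ii w}=O(\lambda\delta)$. The products of $\Xi$ with $\partial_z\Psi$ and $\partial_v\Psi$ are also $O(\lambda\delta)$, because $LQ'=0$ and $L\ii e_1=-2e_2$. Let $N_2(y)$ be the quadratic part of $S_0'(Q+y)$. Apart from the term in (\ref{res}), we obtain
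\begin{equation}\label{press}
U_\tau=-4v\ip{N_2(\tilde w)}{Q'}+O(\delta^2\lambda^{5/4}).
\end{equation}
The integral of $|v|$ is not small. We show that the factor multiplying it is almost a time derivative.

The Zakharov-Shabat operator with potential $Q+y$ has a simple eigenvalue $\zeta=\ii/2+\zeta_1(y)+\zeta_2(y,y)+\cdots$, which the NLS flow conserves \cite{ZS}. At $y=0$ the components of the eigenfunction are proportional to $e^{\pm x/2}\sech x$. Eigenvalue perturbation theory gives $\operatorname{Re}\zeta_1(y)=c\ip{y}{\ii Q'}$ with $c\neq0$. Since the reduced resolvent is bounded, it also gives, for $\cB=\operatorname{Re}\zeta_2/c$,
\[
|\cB(y_1,y_2)|\lesssim\|e^{-|x|/2}y_1\|_2\,\|e^{-|x|/2}y_2\|_2 .
\]
At second order in $y\in H^2$, conservation of $\zeta$ reads $\ip{N_2(y)}{Q'}=2\cB(y,-\ii Ly)$.

Take for $y$ the function $\tilde w$ with a smooth cutoff at $|k|\sim\delta^{-1/4}$. Replacing $\cA$ by $1+k^2$ on this range, and commuting the cutoff with the potentials, each cost $O(\delta^{1/4}\|w\|)$ in $L^2$. By (\ref{weq}) and (\ref{Y}), $y_\tau=-\ii Ly+O(\delta\lambda^{1/4})$ in the weighted norm above. Also $\|y-\tilde w\|_2\lesssim\delta^{5/4}$ and $v_\tau=O(\lambda^2)$. So (\ref{press}) becomes
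\[
\partial_\tau\big[U+4v\cB(y,y)\big]=O(\delta^2\lambda^{5/4}).
\]
Since $v\cB(y,y)=\oo(\delta^2)$, the last claim follows from (\ref{int}) and (\ref{res}). \qed
\end{pf}

\subsection{Successive collisions}

We prove by induction that (\ref{boot}) holds in the flight after $j$ collisions, and that there
\begin{equation}\label{ind}
\begin{gathered}
U=\tfrac j2\delta^2\|f\|^2+\oo(\delta^2),\qquad \|e^{\ii\gamma}w-X_j\|=\oo(\delta),\\
X_j=\delta\sum_{l\le j}e^{\ii\theta_l}e^{-\ii(\tau-\tau_l)\cA}f ,
\end{gathered}
\end{equation}
for some phases $\theta_l$.

Suppose that the formula for $U$ holds at the start of the flight. It persists by Lemma~\ref{lem:flight}. Then (\ref{coer}), (\ref{balance}) and (\ref{D}) improve both bounds in (\ref{boot}), provided that $M$ and then $Z$ are large. So (\ref{boot}) holds throughout the flight. With Lemma~\ref{lem:data}, this settles $j=0$.

\emph{The next collision.} Assume (\ref{ind}), and let the flight end at the time $\tau_{j+1}-T$. Then $z=Z$, and $D=O(\delta)$ by (\ref{balance}). Shift $\tau_{j+1}$ to zero and write $\psi=e^{\ii\theta_{j+1}}(q_*+\delta y^\delta)$. By (a)--(c) and Gronwall's inequality, $y^\delta$ is bounded in $H^1$ on $[-T,T]$, and $\partial_\tau y^\delta$ is bounded in $H^{-1}$. Any sequence $\delta\to0$ has a subsequence along which $y^\delta(\tau)$ converges, weakly in $H^1$ and locally uniformly, to a solution $y$ of (\ref{lin}).

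Up to phases, the weak limits of $w/\delta$ at $\pm T$ are functions $y_\pm$ as in Lemma~\ref{lem:rad}. By (\ref{boot}), a flight lasts at least $c/\delta$. Hence $X_j/\delta$ tends weakly to zero, and $\|y_-\|=\oo(1)$. The products of $y_+$ with the $e_l$ are $\oo(1)$, by orthogonality and the mass estimate. Lemma~\ref{lem:rad} gives
\begin{equation}\label{out}
y_+=e^{\ii T(\partial_x^2-1)}f+\oo(1)\quad\text{in }H^1.
\end{equation}

Let $d^\delta=y^\delta-y$. Apply (\ref{Uder}) with $q_*$ and $\delta y^\delta$ in place of $\Psi$ and $w$, and divide by $\delta^2$. The differentiated quantity is
\[
\tfrac12\ip{S_0''(q_*)y}{y}+\tfrac12\ip{\cA d^\delta}{d^\delta}+o(1).
\]
Up to $o(1)$, the right side pairs $y^\delta$ and its squares with smooth decaying functions. It therefore converges boundedly to the derivative of the first term. So $\ip{\cA d^\delta}{d^\delta}$ is constant up to $o(1)$.

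At the two ends, $2U/\delta^2=\ip{S_0''(q_*)y_\pm}{y_\pm}+\ip{\cA d^\delta}{d^\delta}+o(1)$. By (\ref{out}), the collision raises $U$ by $\frac12\delta^2\|f\|^2+\oo(\delta^2)$. This gives the formula for $U$, and hence (\ref{boot}), in the next flight.

\emph{The emitted waves.} Fix $\varphi$ with $\hat\varphi\in C_c^\infty(\mathbb R\setminus\{0\})$, and put $\varphi_l=e^{\ii\theta_l}e^{-\ii s\cA}\varphi$ with $s=\tau-\tau_l\ge T$. By (\ref{boot}), $z\le\log(Cs)+C\delta s$. So $\varphi_l$ and its derivatives decay near the breathers faster than any power of $s$. By (\ref{weq}) and (a)--(c),
\[
|\partial_\tau\ip{e^{\ii\gamma}w}{\varphi_l}|\le C_\varphi(\delta s^{-2}+\delta^{5/2}).
\]
The same estimate, with $q_*$ as the profile, carries this product through later collisions, where $s\ge c/\delta$. With (\ref{out}), it gives $\ip{e^{\ii\gamma}w}{\varphi_l}=\delta\ip f\varphi+\oo(\delta)$ for every $l\le j+1$.

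The waves in $X=X_{j+1}$ are asymptotically orthogonal, and $\|X\|_\infty=\oo(\delta)$ by dispersion. By density, both $\ip{\cA e^{\ii\gamma}w}{X}$ and $\ip{\cA X}{X}$ equal $(j+1)\delta^2\|f\|^2+\oo(\delta^2)$. The form $S''(\Psi)$, evaluated on $w-e^{-\ii\gamma}X$, is thus $2U-(j+1)\delta^2\|f\|^2+\oo(\delta^2)=\oo(\delta^2)$. Coercivity completes the induction.

\emph{Proof of Theorem~\ref{main}.} By (\ref{alphac}) and Lemma~\ref{lem:rad}, $\delta^2\|f\|^2/4=\alpha_c^2/h^2$. So (\ref{balance}) and (\ref{ind}) give
\begin{equation}\label{law}
D=D_j+O(\delta\lambda^{3/2})+\oo(\delta^2),\qquad D_j=\frac{\alpha^2-j\alpha_c^2}{h^2}.
\end{equation}

If $D_j>0$, then $|v|\gtrsim\delta$ by (\ref{D}), and $v$ keeps its sign. For $j=0$ this forces a first collision within a time $O(z_0/\delta)=o(\delta^{-9/8})$. For $j=1$ it shows that $z$ grows until the final time, when $e^{-z}=o(\delta)$ and $v=\sqrt{D_1}\,(1+\oo(1))$. The speed on the lattice is $\delta z_\tau/(2h)$, which gives the first case.

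If $D_j<0$, put $r_1=\delta e^z/2$ and $r_2=ve^z/2$, and use $\delta(\tau-\tau_j)$ as time. By (\ref{ind}), $\|w\|_\infty=\oo(\delta)$. While $r_1$ lies in a compact subset of $(0,\infty)$, (\ref{Y}) and (\ref{law}) give
\[
r_1'=2r_2+\oo(1),\qquad r_2'=2D_j\delta^{-2}r_1+\oo(1).
\]
For small fixed $r$, each passage through $r_1\le r$ takes a time $O(r)$, and $r_2^2=1+O(r^2)+\oo(1)$ at $r_1=r$. Letting $r\to0$, we find
\[
r_1=\frac{\delta}{\sqrt{-D_j}}\,\sin\big(2\sqrt{-D_j}\,(\tau-\tau_j)\big)+\oo(1).
\]
The flight therefore ends after a slow time asymptotic to $\pi/(2\sqrt{-D_j})$, and the maximum of $e^z$ is asymptotic to $2/\sqrt{-D_j}$. In lattice units these are the formulas of the second case.

The functions $z$ and $v$ do not depend on $Z$, and a change of $Z$ moves $\tau_j$ by a bounded amount. Hence $\oo$ can be replaced by $o$ in these conclusions. Finally, $\psi$ is always within $O(\delta)$ of a profile (\ref{two}), up to a phase. Undoing the change of variables gives the last statement. \qed

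\section{Comparison with NLS solitons and with simulations}\label{sec:comparison}

Lemma~\ref{lem:kodama} shows that the chain radiates, to leading order, like an NLS equation with the quintic term $3\delta\kappa|\psi|^4\psi$. For that equation, the argument of \cite{KhM} predicts a critical velocity proportional to the quintic coefficient and to the cube of the amplitude, in agreement with (\ref{alphac}). The prefactor there comes from a radiation formula for fast solitons, evaluated at the velocity acquired through their attraction. Near the threshold the pair actually follows $q_*$, and the exact prefactor is given by (\ref{JK}).

The part of (\ref{kappa}) that is independent of $\varepsilon$ vanishes for $V'=\sin u$ and for $V'=(e^u-e^{-2u})/3$. These are the integrable sine-Gordon and Tzitz\'eica field equations, which gives two checks of the computation. For the Morse chain, the potential and the discreteness contribute to (\ref{morse}) with opposite signs, and they cancel at $\varepsilon=1/15$.

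The theorem establishes, in the limit $\wb\to1$, the features reported in \cite{ARCA} for $\wb=0.95$: a single threshold, similar OS and IS outcomes, shrinking rebounds, and no annihilation. We do not claim numerical accuracy at that frequency. With $\varepsilon=0.32$ one has $\delta\kappa\approx0.2$, so the quintic and cubic terms are comparable at the peak $|\psi|=2$.

\section{Conclusions}\label{sec:conclusions}

We have proved that each slow symmetric collision of two small breathers emits the same wave to leading order, and that this lowers $\alpha^2$ by $\alpha_c^2$. The trapping threshold, the exit velocity and the sequence of rebounds all follow from this law.

The result is asymptotic in $1-\wb$ and concerns wave numbers on the scale of the threshold. It covers long finite times and any fixed number of rebounds. The final relaxation to one stationary breather remains open. So do non-symmetric collisions, strongly nonlinear frequencies such as $\wb=0.8$, and the smaller threshold that may exist when $\kappa=0$.

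\begin{thebibliography}{99}

\bibitem{JSC} G. James, B. S\'anchez-Rey, J. Cuevas, Rev. Math. Phys. 21 (2009) 1.

\bibitem{BPP} D. Bambusi, S. Paleari, T. Penati, Existence and continuous approximation of small amplitude breathers in 1D and 2D Klein-Gordon lattices, arXiv:0909.3467.

\bibitem{ARCA} A. Alvarez, F.R. Romero, J. Cuevas, J.F.R. Archilla, Discrete moving breather collisions in a Klein-Gordon chain of oscillators, arXiv:nlin/0703029.

\bibitem{PKMF} I.E. Papacharalampous, P.G. Kevrekidis, B.A. Malomed, D.J. Frantzeskakis, Phys. Rev. E 68 (2003) 046604.

\bibitem{CMM} J.G.F. Campos, N.S. Manton, A. Mohammadi, Collision dynamics of false-vacuum oscillons, arXiv:2605.12633.

\bibitem{KM89} Yu.S. Kivshar, B.A. Malomed, Rev. Mod. Phys. 61 (1989) 763.

\bibitem{KhM} L. Khaykovich, B.A. Malomed, Deviation from one-dimensionality in stationary properties and collisional dynamics of matter-wave solitons, arXiv:cond-mat/0605048.

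\bibitem{SUW} G. Schneider, H. Uecker, M. Wand, J. Difference Equ. Appl. 17 (2011) 279.

\bibitem{PPP} D.E. Pelinovsky, T. Penati, S. Paleari, Existence, linear stability and long-time nonlinear stability of Klein-Gordon breathers in the small-amplitude limit, arXiv:1905.11647.

\bibitem{MM} Y. Martel, F. Merle, Invent. Math. 183 (2011) 563.

\bibitem{ZS} V.E. Zakharov, A.B. Shabat, Sov. Phys. JETP 34 (1972) 62.

\bibitem{KoM} Y. Kodama, A.V. Mikhailov, Obstacles to asymptotic integrability, in: Algebraic Aspects of Integrable Systems, Birkh\"auser, Boston, 1997, p. 173.

\bibitem{SM} F.M. Surace, O. Motrunich, Weak integrability breaking perturbations of integrable models, arXiv:2302.12804.

\bibitem{Kaup} D.J. Kaup, J. Math. Anal. Appl. 54 (1976) 849; SIAM J. Appl. Math. 31 (1976) 121.

\bibitem{W85} M.I. Weinstein, SIAM J. Math. Anal. 16 (1985) 472.

\end{thebibliography}

\end{document}
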